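\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\eu}{\mathsf{eu}}
\newcommand{\Oss}{\cO_c^{\eu\text{-ss}}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sJ}{\mathsf{J}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\uH}{\underline{H}}
\newcommand{\uJ}{\underline{J}}
\newcommand{\uW}{\underline{W}}
\DeclareMathOperator{\HC}{HC}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ind}{Ind}
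\DeclareMathOperator{\KZ}{KZ}
\DeclareMathOperator{\triv}{triv}
\DeclareMathOperator{\sign}{sign}
\newcommand{\homf}{\Hom_{\mathtt{fin}}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title[Harish-Chandra bimodules in category $\cO$]{The image of Harish-Chandra bimodules in Cherednik category $\cO$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Simental embedded the category of Harish-Chandra bimodules over a type $A$ rational Cherednik algebra into category $\cO$. He conjectured that the image is a Serre subcategory of the category of modules on which the Euler element is semisimple. We prove this conjecture, allowing the left and right parameters to differ, and show that the image is a Serre subcategory of the whole category $\cO$ unless both parameters are half-integers. We also extend the embedding theorem to all complex reflection groups, where the functor becomes a Serre quotient with an explicit kernel. Finally, we determine the monoidal structure on Harish-Chandra bimodules in type $A$, and find that it is symmetric.
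\end{abstract}

\maketitle

\section{Introduction}

Let $W$ be a complex reflection group with reflection representation $\fh$, and let $H_c=H_c(W)$ be the rational Cherednik algebra of Etingof and Ginzburg \cite{EG}. Like the enveloping algebra of a semisimple Lie algebra, it has a category $\cO_c$ \cite{GGOR} and a theory of Harish-Chandra bimodules \cite{BEG1}. For enveloping algebras, the two are related by a theorem of Bernstein and Gelfand \cite{BG}, which embeds bimodules into category $\cO$ and identifies the image. This paper concerns the corresponding problem for $H_c$.

A finitely generated $(H_c,H_{c'})$-bimodule is \emph{Harish-Chandra} (HC) if all elements of $\CC[\fh]^W\cup\CC[\fh^*]^W$ act on it locally ad-nilpotently. These bimodules form a category $\HC(c,c')$, and the polynomial representation defines a functor
\[
\Phi\colon \HC(c,c')\to\cO_c,\qquad \Phi(B)=B\otimes_{H_{c'}}\Delta_{c'}(\triv).
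\]
We write $\cC_{c,c'}$ for its essential image, regarded as a full subcategory of $\cO_c$.

Building on \cite{BEG1,L1,L2,S1}, Simental studied $\Phi$ for $W=S_n$ and $c=c'\notin\RR_{<0}$. He proved that $\Phi$ is exact and fully faithful and that $\cC_{c,c}$ is closed under subquotients, and he found its simple objects \cite[Theorem 1.1]{S2}. The interesting case is $c=r/m>0$ in lowest terms, with $2\le m\le n$. There the simple objects are
\begin{equation}\label{eq:list}
L_c(\mu+m\nu),\qquad \mu=((m-1)^x,y),\quad 0\le y<m-1,\quad |\mu|+m|\nu|=n.
\end{equation}
The image itself was left undetermined. It is contained in the category $\Oss$ of modules on which the Euler element $\eu$ is diagonalizable, and \cite[Conjecture 4.12]{S2} predicts that it is a Serre subcategory there. Our main result proves this conjecture in a stronger form.

\begin{theorem}\label{thm:image}
Let $W=S_n$ with $n\geq2$, let $c\in\CC$ and let $c'\in\CC\setminus\RR_{<0}$.
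\begin{enumerate}
\item The functor $\Phi$ is an equivalence of $\HC(c,c')$ with a Serre subcategory of $\Oss$.
\item The image is a Serre subcategory of $\cO_c$ if and only if $c$ and $c'$ do not both lie in $\frac12+\ZZ$.
\end{enumerate}
In particular, let $c=c'=r/m$ be as above. A module $M\in\cO_c$ lies in the image of $\Phi$ if and only if all its composition factors appear in \eqref{eq:list} and, when $m=2$, the element $\eu$ is diagonalizable on $M$.
\end{theorem}

Outside type $A$ there may be more irreducible HC bimodules than irreducibles in $\cO_c$, as observed in \cite[Section 1]{S2}, so $\Phi$ need not be an embedding. Our second result shows that the kernel of $\Phi$ is the only obstruction. Call $c'$ \emph{dominant} if $\Delta_{c'}(\triv)$ is projective in $\cO_{c'}$. Nonnegative parameters for Coxeter groups are dominant, and so is every $c'\notin\RR_{<0}$ for $S_n$. Below, $B_\heartsuit$ is Losev's restriction of $B$ to a parabolic subgroup $W'$, and $\cL_{W'}$ is the corresponding symplectic leaf of $(\fh\oplus\fh^*)/W$.

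\begin{theorem}\label{thm:general}
Let $W$ be any complex reflection group, let $c'$ be dominant and let $c$ be arbitrary.
\begin{enumerate}
\item The functor $\Phi$ is exact and induces an equivalence $\HC(c,c')/\ker\Phi\to\cC_{c,c'}$. The subcategory $\cC_{c,c'}\subseteq\cO_c$ is closed under subquotients.
\item Let $B$ be irreducible with support $\overline{\cL_{W'}}$. Then $\Phi(B)\neq0$ if and only if $L_{c'}(\triv_{W'})$ is a composition factor of the finite-dimensional $H_{c'}(W')$-module $(B_\heartsuit)^*$.
\item The functor $\Phi$ is fully faithful if, for every parabolic subgroup $W'$, the algebra $H_{c'}(W')$ has no finite-dimensional irreducible module other than possibly $L_{c'}(\triv_{W'})$. For $c=c'$ this condition is also necessary.
\end{enumerate}
\end{theorem}

We do not describe $\cC_{c,c'}$ for general $W$. The literal analogue of Simental's conjecture already fails in type $B_2$, see Proposition \ref{prop:half}.

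The proof of Theorem \ref{thm:image} uses tensor products of bimodules, and our last result describes these completely. Put $[\ell]=\{1,\dots,\ell\}$. An \emph{$\ell$-cube} $X$ consists of finite-dimensional vector spaces $X_I$ for $I\subseteq[\ell]$, together with maps
\[
\alpha_i\colon X_I\to X_{I\cup i},\qquad \beta_i\colon X_{I\cup i}\to X_I\qquad(i\notin I),
\]
such that $\alpha_i\beta_i=0=\beta_i\alpha_i$ and maps with different indices commute. The tensor product of cubes is defined by a universal property: a morphism $X\otimes Y\to Z$ is a family of bilinear maps $X_I\times Y_I\to Z_I$, written $(x,y)\mapsto xy$, such that
\begin{equation}\label{eq:frob}
\beta_i(xy)=\beta_i(x)\beta_i(y),\qquad \alpha_i(x)\,y=\alpha_i(x\,\beta_i(y)),\qquad x\,\alpha_i(y)=\alpha_i(\beta_i(x)\,y).
\end{equation}
These are the Frobenius relations familiar from the box product of Mackey functors. Let $\cA_\ell$ be the category of $S_\ell$-equivariant $\ell$-cubes in which every permutation fixing $I$ pointwise acts trivially on $X_I$.

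\begin{theorem}\label{thm:tensor}
Let $W=S_n$, let $c=r/m>0$ in lowest terms with $2\le m\le n$, and put $\ell=\lfloor n/m\rfloor$. Restriction to $S_m^{\times\ell}$ gives an equivalence of abelian monoidal categories $\HC(c,c)\cong\cA_\ell$. In particular, the monoidal category $\HC(c,c)$ depends only on $\ell$, and it admits a symmetric braiding.
\end{theorem}

Theorem \ref{thm:tensor} extends \cite[Theorems 1.2 and 6.10]{S2}, which treat the Serre subcategory generated by $H_c$ and a truncated tensor product of its simple objects. The idea of testing everything on $S_m^{\times\ell}$ comes from \cite{S2}. We also rely on the descriptions of the subquotients of the support filtration, due to Simental \cite{S1} for bimodules and to Wilcox \cite{Wi} for category $\cO$. Our task is to determine how these subquotients are glued together.

Section \ref{sec:prelim} collects the known results that we use. Theorem \ref{thm:general} is proved in Section \ref{sec:general}. We then turn to the symmetric group, proving Theorem \ref{thm:tensor} in Section \ref{sec:tensor} and Theorem \ref{thm:image} in Section \ref{sec:image}.

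\section{Category $\cO$ and Harish-Chandra bimodules}\label{sec:prelim}

Our conventions are those of \cite[Sections 2 and 3]{S2}.

\subsection{Category $\cO_c$}
For a parabolic subgroup $W'\subseteq W$ we have the Bezrukavnikov--Etingof functors $\Res\colon\cO_c(W)\to\cO_c(W')$ and $\Ind\colon\cO_c(W')\to\cO_c(W)$. They are exact, biadjoint and transitive, and $\Res$ commutes with the $\KZ$ functor \cite{BE,Sh,L3}. On Grothendieck groups they agree with restriction and induction of group representations, so the Mackey formula holds there. We have $\Res M\neq0$ exactly when $\fh^{W'}$ lies in the support of $M$. If $\fh^{W'}$ is an irreducible component of the support, then $\Res M$ is finite-dimensional.

The functor $\Res$ preserves projectives and sends $\Delta(\triv)$ to $\Delta(\triv_{W'})$. Hence dominance is inherited by parabolic subgroups. For a product of groups, the simple objects of $\cO_c$ and their projective covers are the external tensor products of those for the factors.

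\subsection{Harish-Chandra bimodules}
We need the following facts.

\begin{itemize}
\item[(H1)] HC bimodules have finite length, are finitely generated on either side, and are closed under tensor products \cite[Lemma 3.2]{S2}. If $X\in\HC(c,c)$ and $B\in\HC(c,c')$, then the groups $\Ext^i_{H_c}(X,B)$, computed in left modules, belong to $\HC(c,c')$ \cite[Proposition 3.8]{L2}.
\item[(H2)] If $B\in\HC(c,c')$ and $P\in\cO_{c'}$ is projective, then $\Tor_i^{H_{c'}}(B,P)=0$ for $i>0$ \cite[Lemma 3.9]{L2}.
\item[(H3)] For $N\in\cO_{c'}$ and $M\in\cO_c$, the sum $\homf(N,M)$ of all HC sub-bimodules of $\Hom_\CC(N,M)$ is HC \cite[Proposition 5.7.1]{L1}. So $\Psi=\homf(\Delta_{c'}(\triv),\bullet)$ is right adjoint to $\Phi$.
\item[(H4)] If $W$ is a Coxeter group, then $\operatorname{ad}\eu$ is diagonalizable with integer eigenvalues on every HC bimodule \cite[Proposition 3.8]{BEG1}. If $W$ is a product, this applies to the Euler element of each factor. In particular, tensoring with a HC bimodule preserves diagonalizability of $\eu$, and $\cC_{c,c'}\subseteq\Oss$.
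\end{itemize}

\subsection{Restriction functors}
Let $W'$ be parabolic and put $\Xi=N_W(W')/W'$. Losev's functor $B\mapsto B_\dagger$ takes HC bimodules for $W$ to $\Xi$-equivariant HC bimodules for $W'$. It is exact and monoidal \cite[Theorem 3.4.6]{L1}. We write $B_\heartsuit$ for $B_\dagger$ with the equivariant structure forgotten. An irreducible $B$ is supported on the closure of a single leaf $\cL_{W'}$, and for that $W'$ the bimodule $B_\heartsuit$ is nonzero and finite-dimensional. By \cite[Section 3.3]{L2} there is a natural isomorphism
\begin{equation}\label{eq:res}
\Res(B\otimes_{H_{c'}}N)\cong B_\heartsuit\otimes_{H_{c'}(W')}\Res N,\qquad N\in\cO_{c'}.
\end{equation}
In particular, $\Res\Phi(B)\cong\Phi(B_\heartsuit)$.

The next lemma is used in type $A$ in the proof of \cite[Lemma 4.4]{S2}. We include an argument for general $W$.

\begin{lemma}\label{lem:faithful}
If $B\subseteq\homf(N,M)$, then the map $B_\heartsuit\to\Hom_\CC(\Res N,\Res M)$ given by \eqref{eq:res} is injective.
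\end{lemma}

\begin{proof}
Let $Z=\CC[\fh]^W$, let $\widehat Z$ be its completion at a point with stabilizer $W'$, and denote $\widehat Z\otimes_Z\bullet$ by a hat. By construction of the restriction functors, the Morita equivalence of \cite[Theorem 3.2]{BE} takes $\widehat N$, $\widehat M$ and $\widehat B$ to the analogous completions at $0$ of
\[
\Res N\boxtimes\CC[\fh^{W'}],\qquad \Res M\boxtimes\CC[\fh^{W'}],\qquad B_\heartsuit\boxtimes D(\fh^{W'}),
\]
and \eqref{eq:res} comes from these identifications. A nonzero sub-bimodule of $B_\heartsuit$ has nonzero completion at $0$, because it is graded by the generalized eigenspaces of $\operatorname{ad}\eu$. So it suffices to show that $\widehat B\to\Hom_\CC(N,\widehat M)$ is injective.

Let $\mathfrak d\subseteq Z\otimes Z$ be the ideal of the diagonal. Every element of $B$ is killed by some $\mathfrak d^k$. The linear maps $N\to M$ killed by $\mathfrak d^k$ form the module $\Hom_Z(N_k,M)$, where $N_k=(Z\otimes N)/\mathfrak d^k(Z\otimes N)$ is finitely generated over $Z$. Since $\widehat Z$ is flat,
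\[
\widehat Z\otimes_Z\Hom_Z(N_k,M)=\Hom_Z(N_k,\widehat M)\subseteq\Hom_\CC(N,\widehat M).
\]
Taking the union over $k$ and using flatness once more proves the claim.
\end{proof}

\section{The functor $\Phi$ for complex reflection groups}\label{sec:general}

In this section $c'$ is dominant and $\Delta=\Delta_{c'}(\triv)$. By (H2), $\Phi$ is exact for $W$ and for all its parabolic subgroups.

\subsection{The counit of adjunction}

\begin{lemma}\label{lem:hom}
For $X\in\HC(c,c)$ and $B\in\HC(c,c')$, the natural map
\[
\Phi(\Hom_{H_c}(X,B))\to\Hom_{H_c}(X,\Phi(B))
\]
is an isomorphism.
\end{lemma}

\begin{proof}
The algebra $H_c$ is Noetherian of finite global dimension. So $X$ has a finite resolution $F_\bullet$ by finitely generated projective left modules. Consider the bounded complex $C=\Hom_{H_c}(F_\bullet,B)$ of right $H_{c'}$-modules. Its terms are direct summands of sums of copies of $B$, and its cohomology is HC by (H1). By (H2), both the terms and the cohomology are acyclic for $\bullet\otimes_{H_{c'}}\Delta$. By descending induction on the degree, so are the coboundaries and the cocycles. Hence $H^0(C)\otimes\Delta=H^0(C\otimes\Delta)$. It remains to note that $C\otimes\Delta=\Hom_{H_c}(F_\bullet,\Phi(B))$.
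\end{proof}

\begin{proposition}\label{prop:counit}
The counit $\Phi\Psi(M)\to M$ is injective for every $M\in\cO_c$.
\end{proposition}

\begin{proof}
Put $B=\Psi(M)$ and suppose that the kernel $K$ of the counit is nonzero. Choose $W'$ such that $\Res K$ is nonzero and finite-dimensional. Let $I\subseteq H_c(W')$ be the annihilator of $\Res K$, and set
\[
X=\{b\in B_\heartsuit: Ib=0\},\qquad G=\{v\in\Res M: Iv=0\}.
\]
Both are finitely generated over $H_c(W')/I$, hence finite-dimensional. Lemma \ref{lem:hom}, applied to the bimodule $H_c(W')/I$, shows that $\Phi(X)$ is the set of all vectors of $\Phi(B_\heartsuit)$ killed by $I$. Thus $\Res K\subseteq\Phi(X)$.

Write $\Delta'=\Delta_{c'}(\triv_{W'})$. Let $I'$ be the right annihilator of $X$ and put $F=\Delta'/I'\Delta'$, a finite-dimensional module. By Lemma \ref{lem:faithful}, $X$ embeds in $\Hom_\CC(F,G)=G\otimes F^*$. In particular $F\neq0$. The dual of $F^*\otimes_{H_{c'}(W')}\Delta'$ is $\Hom_{H_{c'}(W')}(\Delta',F)$. This space is spanned by the quotient map, since $\Delta'$ is projective and $\End(\Delta')=\CC$. Therefore the evaluation map $\Phi(G\otimes F^*)\to G$ is an isomorphism. By exactness, the evaluation map $\Phi(X)\to\Res M$ is injective. But it kills $\Res K$, a contradiction.
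\end{proof}

\subsection{Proof of Theorem \ref{thm:general}}
(1) The counit is surjective on objects of the form $\Phi(B)$. So, by Proposition \ref{prop:counit}, $M\in\cC_{c,c'}$ if and only if the counit at $M$ is surjective, and then it is bijective. By naturality, this condition passes to quotients. It then passes to submodules, because $\Phi\Psi$ is left exact. Finally, $\Phi\colon\HC(c,c')\to\cC_{c,c'}$ is exact with a fully faithful right adjoint, so it is a Serre quotient functor \cite[III.2, Proposition 5]{Ga}.

(2) If $\Phi(B)\neq0$, then $B$ embeds in $\homf(\Delta,\Phi(B))$. Since $B_\heartsuit\neq0$, Lemma \ref{lem:faithful} gives $\Res\Phi(B)\neq0$. Thus $\Phi(B)\neq0$ if and only if $\Phi(B_\heartsuit)\neq0$. The dual of $\Phi(B_\heartsuit)$ is $\Hom(\Delta_{c'}(\triv_{W'}),(B_\heartsuit)^*)$. By dominance, its dimension is the multiplicity of $L_{c'}(\triv_{W'})$ in $(B_\heartsuit)^*$.

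(3) Sufficiency follows from (1) and (2). For necessity, let $c=c'$ and let $E\not\cong L_c(\triv_{W'})$ be a finite-dimensional irreducible $H_c(W')$-module. No $\Xi$-conjugate of $E$ is isomorphic to $L_c(\triv_{W'})$. Let $I$ be the intersection of the annihilators of these conjugates. By \cite[Theorem 1.3.1]{L1}, the $\Xi$-stable ideal $I$ of finite codimension equals $J_\dagger$ for an ideal $J\subseteq H_c$ such that $H_c/J$ has support $\overline{\cL_{W'}}$. Some composition factor of $H_c/J$ has this support, and $\Phi$ kills it by (2). \qed

\medskip
For $k\geq2$ and $c'\notin\RR_{<0}$, the only possible finite-dimensional irreducible $H_{c'}(S_k)$-module is $L_{c'}(\triv)$ \cite{BEG2}. We obtain the following.

\begin{corollary}\label{cor:ff}
Let $W$ be a product of symmetric groups, $c\in\CC$ and $c'\in\CC\setminus\RR_{<0}$. Then $\Phi$ is exact and fully faithful, and its image is closed under subquotients.
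\end{corollary}

\section{Tensor structure in type $A$}\label{sec:tensor}

\subsection{Notation}\label{sub:notation}
In this section $c=c'=r/m$ and $\ell$ are as in Theorem \ref{thm:tensor}. Put
\[
H=H_c(S_n),\qquad \sH=H_c(S_m),\qquad \uW=S_m^{\times\ell},\qquad \uH=\sH^{\otimes\ell}.
\]
Unless stated otherwise, $\Res$, $\Ind$ and $\bullet_\dagger$ refer to $\uW\subseteq S_n$. The normalizer of $\uW$ is $\uW\rtimes\Xi$, with $\Xi=S_\ell\times S_{n-\ell m}$. The first factor of $\Xi$ permutes the tensor factors of $\uH$, and the second acts trivially on $\uH$.

The polynomial representation of $\sH$ has length two. Its head $L_1=L_c(\triv)$ is finite-dimensional, and its socle is $L_0=L_c(m-1,1)$. All simple objects of $\cO_c(S_m)$ other than $L_1$ have full support \cite{BEG2}.

A simple object of $\cO_c(S_n)$ has support $S_n\fh^{S_m^{\times k}}$ for some $0\le k\le\ell$ \cite{BE}. We call $k$ its \emph{level}. It follows that $\Res$ kills no nonzero module. The level of a simple object of $\cO_c(\uW)$ is the number of its tensor factors isomorphic to $L_1$. For either group, the level of an irreducible HC bimodule $B$ is that of $\Phi(B)$. For $S_n$, the bimodule $B$ has level $k$ exactly when its support is $\overline{\cL_{S_m^{\times k}}}$ \cite[Theorem 1.1]{S2}. We say that an object has level $\geq k$, or $>k$, if all its composition factors do.

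\begin{lemma}\label{lem:level}
Let $M\in\cO_c(S_n)$.
\begin{enumerate}
\item The functors $\Res$ and $\Ind$ preserve the property of having level $\geq k$.
\item $M$ has a nonzero submodule of level $\geq k$ if and only if $\Res M$ does. The same holds for quotients.
\item If $M$ is an extension of two simples of different levels and its restriction splits, then $M$ splits.
\end{enumerate}
\end{lemma}

\begin{proof}
For both groups, a module has level $\geq k$ if and only if its restrictions to all parabolic subgroups of rank less than $k(m-1)$ vanish. So (1) follows from transitivity and the Mackey formula. Part (2) follows from (1) and biadjointness. In (3), part (2) shows that the composition factor of higher level is both a submodule and a quotient of $M$.
\end{proof}

\subsection{Gluing}
The next two lemmas will be applied both here and in Section \ref{sec:image}.

\begin{lemma}\label{lem:idem}
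Let $J=J^2$ be an ideal of an algebra $A$ and let $M$ be an $A$-module. Put $U=JM$, $V=\{v\in M:Jv=0\}$ and $S=U/(U\cap V)$. Then:
\begin{enumerate}
\item $U$ is a quotient of $J\otimes_AS$;
\item $M/V$ embeds in $T=\Hom_A(J,S)$;
\item $\Ext^1_A(N,T)=0$ whenever $JN=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Multiplication $J\otimes_AU\to U$ is onto and factors through $J\otimes_AS$. This is (1). The map $M\to T$ sending $v$ to $(j\mapsto jv)$ has kernel $\{v:J^2v=0\}=V$. This is (2). In particular $S\subseteq T$, and $jf=f(j)\in S$ for $j\in J$ and $f\in T$. If $0\to T\to E\to N\to0$ is exact and $JN=0$, then $JE=J^2E\subseteq JT\subseteq S$. So $e\mapsto(j\mapsto je)$ is a retraction $E\to T$, which proves (3).
\end{proof}

Let $\cE$ be an abelian category of finite length whose simple objects are assigned integer levels. For nonzero $M\in\cE$, let $k$ be the least level of a composition factor. Let $U\subseteq M$ be the smallest subobject such that $M/U$ has level $>k$, and let $V\subseteq M$ be the largest subobject of level $>k$.

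\begin{lemma}\label{lem:glue}
Let $\cC\subseteq\cE$ be a full subcategory closed under finite direct sums and subquotients. Suppose that for every nonzero $M\in\cE$, with $k,U,V$ as above:
\begin{enumerate}
\item[(a)] $U$ and $M/V$ belong to $\cC$;
\item[(b)] if $M$ has no simple quotient of level $k$, then $U\cap V=0$.
\end{enumerate}
Then $\cC=\cE$.
\end{lemma}

\begin{proof}
We show that $M\in\cC$ by induction on its length. This is clear if $M$ is the sum of two proper subobjects. Otherwise $M$ has a simple head. If the head has level $k$, then $M=U$. If not, then $M$ embeds in $M/U\oplus M/V$ by (b), and $M/U$ is shorter than $M$.
\end{proof}

\subsection{Case $n=m$ and its powers}
We recall the structure of HC $\sH$-bimodules from \cite[Section 6.5]{S1} and \cite[Section 4.1, Corollary 6.11]{S2}. There are two irreducibles: the unique proper nonzero ideal $\sJ=\sJ^2$, and $\sQ=\sH/\sJ$. The functor $\Phi$ sends them to $L_0$ and $L_1$. Their projective covers are
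\[
\sP_0=\sD:=\sJ\otimes_\sH\sJ,\qquad \sP_1=\sH,
\]
and each of these contains $\sJ$ and $\sQ$ once. So the morphisms between them are spanned by the multiplication map $b\colon\sD\to\sH$ and a map $a\colon\sH\twoheadrightarrow\sQ\hookrightarrow\sD$. We have $ab=0=ba$.

The maps $b\otimes1$ and $1\otimes b$ from $\sD\otimes_\sH\sD$ to $\sD$ coincide, since $xyz\otimes w=x\otimes yzw$. They are isomorphisms, because the kernel and cokernel of $b$ are isomorphic to $\sQ$ and $\sQ\otimes_\sH\sJ=0=\sJ\otimes_\sH\sQ$. Indeed, this vanishing shows that multiplying adjacent factors gives an isomorphism $\sJ^{\otimes3}\to\sJ^{\otimes2}$, and hence $\sJ^{\otimes4}\cong\sJ^{\otimes2}$. With this identification,
\begin{equation}\label{eq:ab}
b\otimes1_\sD=1_\sD\otimes b=1_\sD,\qquad a\otimes1_\sD=1_\sD\otimes a=0.
\end{equation}

For $I\subseteq[\ell]$, let $\sP_I$ be the external tensor product with factor $\sP_1$ in the positions $i\in I$ and $\sP_0$ elsewhere. Define the simple module $L_I\in\cO_c(\uW)$ in the same way from $L_1$ and $L_0$. It has level $|I|$. In a cube, we write $\alpha_K=\prod_{i\in K}\alpha_i$ and $\beta_K=\prod_{i\in K}\beta_i$.

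\begin{proposition}\label{prop:cubes}
The functor $X\mapsto(X_I=\Hom(\sP_I,X))_I$, with $\alpha_i$ and $\beta_i$ induced by $a$ and $b$ in the $i$-th factor, is a monoidal equivalence from HC $\uH$-bimodules to $\ell$-cubes. It is compatible with the action of $S_\ell$.
\end{proposition}

\begin{proof}
Over any one tensor factor of $\uH$, a HC bimodule is a union of HC $\sH$-bimodules. On such unions, $\Hom(\sP_0\oplus\sP_1,\bullet)$ is exact and faithful. Since $\sP_0$ and $\sP_1$ are finitely generated, this functor preserves local ad-nilpotence for the remaining factors. Applying it to one factor at a time, we see that $\bigoplus_I\sP_I$ is a projective generator. Its endomorphism algebra is $\End(\sP_0\oplus\sP_1)^{\otimes\ell}$. This gives the equivalence of abelian categories.

For the tensor product we argue as for Day convolution \cite{Day}. We have identified $\sP_I\otimes_{\uH}\sP_K$ with $\sP_{I\cap K}$. These identifications are associative, since all ways of multiplying adjacent factors give the same map $\sJ^{\otimes 6}\to\sJ^{\otimes2}$. By right exactness, a morphism $X\otimes_{\uH}Y\to Z$ is the same as a family of bilinear maps $X_I\times Y_K\to Z_{I\cap K}$ that is natural in $\sP_I$ and $\sP_K$.

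By \eqref{eq:ab}, naturality with respect to $b$ says two things. First, the family is determined by its members with $I=K$, through $(x,y)\mapsto\beta_{I\setminus K}(x)\beta_{K\setminus I}(y)$. Second, these members satisfy the first relation in \eqref{eq:frob}. Naturality with respect to $a$ then amounts to the other two relations. Every step treats the $\ell$ factors alike, so the equivalence is compatible with $S_\ell$.
\end{proof}

From now on we identify HC $\uH$-bimodules with cubes. By \eqref{eq:frob}, an iterated tensor product of cubes is generated by products of elements. Hence $xy\mapsto yx$ defines a symmetric braiding, compatible with $S_\ell$.

Suppose that $X$ is concentrated in level $k$, that is, $X_I=0$ for $|I|\neq k$, and that $Y$ is concentrated in level $k'$. Both are then direct sums of external products of copies of $\sQ$ and $\sJ$. We have $\sQ\otimes\sQ=\sQ$, $\sJ\otimes\sJ=\sD$ and $\sQ\otimes\sJ=0=\sJ\otimes\sQ$. So $X\otimes Y=0$ if $k\neq k'$. If $k=k'$, we get natural isomorphisms
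\begin{equation}\label{eq:pure}
\bigoplus_{I\subseteq K,\ |I|=k}X_I\otimes Y_I\xrightarrow{\ \sim\ }(X\otimes Y)_K,\qquad x\otimes y\mapsto\alpha_{K\setminus I}(xy).
\end{equation}

We also record a simple consequence of the cube relations. If $X$ has level $\geq k$ and $|I|=k$, then
\begin{equation}\label{eq:up}
\beta_j\alpha_KX_I=0\quad\text{for all $K$ disjoint from $I$ and all $j\in I\cup K$.}
\end{equation}
For $j\in K$ this follows from $\beta_j\alpha_j=0$, and for $j\in I$ it follows from $X_{I\setminus j}=0$.

\subsection{Irreducible bimodules}
For a HC $H$-bimodule $B$, we regard $B_\dagger$ as a $\Xi$-equivariant cube and write $B_I$ for its components.

\begin{lemma}\label{lem:pure}
If $B$ is irreducible of level $k$, then $B_\dagger$ is nonzero and concentrated in level $k$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:level} to $\Phi(B)$. By \eqref{eq:res}, the cube $B_\heartsuit$ is nonzero, has level $\geq k$, and has no nonzero subcube or quotient of level $>k$. By \eqref{eq:up}, the spaces $\alpha_KB_I$ with $|I|=k$ and $K\neq\emptyset$ span a subcube of level $>k$, so they vanish. Hence the components with $|I|=k$ form a subcube. The quotient by it has level $>k$, so it vanishes too.
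\end{proof}

The ideals of $H$ form a chain $0=J_{-1}\subset J_0\subset\dots\subset J_\ell=H$, where $J_k/J_{k-1}$ is irreducible of level $k$ \cite[Theorem 5.8.1]{L1}. In the cube $H_\dagger=\uH$, every component is one-dimensional and the stabilizer of $I$ acts trivially on $\uH_I$. By Lemma \ref{lem:pure}, the ideal $\uJ_k=(J_k)_\dagger$ consists of the components with $|I|\le k$. In other words, $\uJ_k$ is the sum of all external products with $k$ factors $\sH$ and $\ell-k$ factors $\sJ$. So $\uJ_k$ is idempotent, and it kills a simple module or HC bimodule exactly when the level is $>k$.

It follows that $J_k$ is idempotent, since $((H/J_k)\otimes_HJ_k)_\dagger=0$. For a simple $L\in\cO_c(S_n)$ we have $\Res(L/J_kL)=\Res L/\uJ_k\Res L$. So, by Lemma \ref{lem:level}, $J_k$ kills $L$ exactly when $L$ has level $>k$. Therefore, in the categories considered below, the subobjects $U,V$ of Lemma \ref{lem:glue} are those of Lemma \ref{lem:idem} for the ideal $J_k$ or $\uJ_k$.

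We view $\cA_\ell$ as a full subcategory of the category of $\Xi$-equivariant cubes, letting $S_{n-\ell m}$ act trivially. It is a Serre subcategory, by Maschke's theorem. The maps $\alpha_i,\beta_i$ generate a nilpotent ideal, so they vanish on simple objects. Thus a simple object $X$ of $\cA_\ell$ is concentrated in one level $k$, and it is determined by the irreducible $S_k$-module $X_{[k]}$.

\begin{proposition}\label{prop:simples}
The functor $\bullet_\dagger$ takes values in $\cA_\ell$ and induces a bijection on isomorphism classes of simple objects.
\end{proposition}

\begin{proof}
Fix $k$. Let $I=[k]$ and let $G=S_k\times S_{\ell-k}\times S_{n-\ell m}$ be its stabilizer in $\Xi$. Let $\Sigma$ be the set of irreducible HC $H$-bimodules of level $k$.

By \cite[Theorem 1.2]{S1}, the quotient of the bimodules of level $\geq k$ by those of level $>k$ is monoidally equivalent to $\operatorname{Rep}S_k$. By Lemma \ref{lem:pure} and \eqref{eq:pure}, $d(B)=\dim B_I$ defines a multiplicative function on its Grothendieck ring, positive on simple objects. For the regular representation $R$ and any representation $E$ we have $d(E)d(R)=d(E\otimes R)=\dim E\cdot d(R)$. So $d$ is the usual dimension, and
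\[
\sum_{B\in\Sigma}(\dim B_I)^2=k!.
\]

Consider the irreducible $G$-modules that occur in some $B_I$ with $B\in\Sigma$. By Lemma \ref{lem:pure}, they include all constituents of $B'_I$ for any HC bimodule $B'$. So, by \eqref{eq:pure}, this collection is closed under taking constituents of tensor products. It contains the trivial module, by taking $B'=H$. For $B'=(J_1/J_0)\otimes_H(J_1/J_0)$, formula \eqref{eq:pure} shows that $B'_I$ is the permutation module $\CC^I$, a faithful representation of the quotient $S_k$ of $G$. By Burnside's theorem on tensor powers, the collection contains all irreducible representations of this quotient.

Consequently, the image of $\CC G\to\prod_{B\in\Sigma}\End(B_I)$ has $\CC S_k$ as a quotient. The target has dimension $k!$. So the map factors through an isomorphism $\CC S_k\cong\prod_{B\in\Sigma}\End(B_I)$. This proves the assertion on simple objects. The first assertion follows because $\cA_\ell$ is a Serre subcategory.
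\end{proof}

\subsection{Proof of Theorem \ref{thm:tensor}}
We know that $\bullet_\dagger\colon\HC(c,c)\to\cA_\ell$ is exact and compatible with tensor products. It remains to show that it is an equivalence.

\subsubsection{The functor is fully faithful}
Consider an extension of two irreducible bimodules that splits after applying $\bullet_\dagger$. If the levels differ, it splits by Lemma \ref{lem:level}(3) and Corollary \ref{cor:ff}. If both levels equal $k$, it splits in the quotient category $\operatorname{Rep}S_k$. It then splits in $\HC(c,c)$, since it has no composition factor of level $>k$.

Thus, on simple objects, $\bullet_\dagger$ is bijective on $\Hom$ and injective on $\Ext^1$. The five lemma and induction on length extend both properties to all objects. By fullness and Proposition \ref{prop:simples}, every simple subobject of $B_\dagger$ comes from a sub-bimodule of $B$. By induction, so does every subobject. Hence the essential image is closed under subquotients.

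\subsubsection{The functor is essentially surjective}
We verify the hypotheses of Lemma \ref{lem:glue} for the essential image inside $\cA_\ell$. Let $X\in\cA_\ell$ have least level $k$. By \eqref{eq:up}, $U$ is spanned by the spaces $\alpha_KX_I$ with $|I|=k$, and $U\cap V$ is spanned by those with $K\neq\emptyset$. So $S=U/(U\cap V)$ is concentrated in level $k$. By Proposition \ref{prop:simples}, $S=B_\dagger$ for a semisimple bimodule $B$ of level $k$.

(a) By Lemma \ref{lem:idem}(1), $U$ is a quotient of $\uJ_k\otimes S=(J_k\otimes_HB)_\dagger$, so it lies in the image. Next put $T=\Hom_H(J_k,B)$, a HC bimodule containing $B$, and let $X'=X/(U+V)$. By Lemma \ref{lem:hom} and adjunction,
\[
\Ext^1_{\cO_c(\uW)}(\Phi(X'),\Res\Phi(T))=\Ext^1_{\cO_c(S_n)}\big(\Ind\Phi(X'),\Hom_H(J_k,\Phi(B))\big).
\]
The module $\Ind\Phi(X')$ has level $>k$, so this group vanishes by Lemma \ref{lem:idem}(3). Corollary \ref{cor:ff} for $\uW$ and averaging over $\Xi$ now give $\Ext^1_{\cA_\ell}(X',T_\dagger)=0$. Hence the inclusion $S\to T_\dagger$ extends to a map $X/V\to T_\dagger$. Its kernel meets $S$ trivially, so it has level $>k$, and it is zero by the maximality of $V$. Thus $X/V$ lies in the image.

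(b) Suppose that $X$ has no simple quotient of level $k$. The quotient of $X$ by the images of all $\alpha_i$ and $\beta_i$ is semisimple. Therefore $X_I=\sum_{j\notin I}\beta_jX_{I\cup j}$ for $|I|=k$. For distinct $i,j\notin I$, the transposition $(ij)$ exchanges the $i$-th and $j$-th summands and acts trivially on $X_I$. So all summands coincide:
\begin{equation}\label{eq:onto}
X_I=\beta_jX_{I\cup j}\quad\text{whenever $|I|=k$ and $j\notin I$.}
\end{equation}
Since $\alpha_j\beta_j=0$, we get $\alpha_jX_I=0$, and so $U\cap V=0$. \qed

\medskip
For a partition $\nu$ of $k\le\ell$, let $V_\nu$ be the corresponding irreducible $S_k$-module. Let $B_\nu$ be the irreducible bimodule with $(B_\nu)_{[k]}=V_\nu$.

\begin{corollary}
Let $\nu,\nu',\lambda$ be partitions of size at most $\ell$.
\begin{enumerate}
\item The group $\Ext^1(B_\nu,B_{\nu'})$ is one-dimensional if one of $\nu,\nu'$ is obtained from the other by adding a box. Otherwise it is zero.
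\item If $|\nu|=|\nu'|=k\le|\lambda|$, then the multiplicity of $B_\lambda$ in $B_\nu\otimes_HB_{\nu'}$ equals that of $V_\lambda$ in $\Ind_{S_k\times S_{|\lambda|-k}}^{S_{|\lambda|}}((V_\nu\otimes V_{\nu'})\boxtimes\triv)$. In all other cases it is zero.
\end{enumerate}
\end{corollary}

\begin{proof}
A nonsplit extension of simple objects of $\cA_\ell$ requires adjacent levels $k$ and $k+1$. Such an extension is given by an arbitrary $S_k$-equivariant map $\alpha_{k+1}$ or $\beta_{k+1}$ between the components at $[k]$ and $[k+1]$. So (1) is the branching rule. Part (2) follows from \eqref{eq:pure}.
\end{proof}

\section{The image of $\Phi$ in type $A$}\label{sec:image}

\subsection{Reductions}\label{sub:red}
We now prove Theorem \ref{thm:image}. By Corollary \ref{cor:ff} and (H4), only the assertions about extensions remain. They are trivial if $\cO_c$ is semisimple. So we may assume that $c=r/m$ in lowest terms with $2\le m\le n$. Twisting the left action by the sign character, we may also assume that $c>0$. We keep the notation of Section \ref{sec:tensor}.

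For any positive parameter $e$, the shift bimodule in $\HC(e+1,e)$ has a HC inverse and sends $\Delta_e(\triv)$ to $\Delta_{e+1}(\triv)$; see \cite[Section 3]{GS} and, for half-integers, \cite[Section 4]{BE}. By (H4), the resulting equivalences preserve diagonalizability of $\eu$. So we are free to shift positive $c$ and $c'$ by integers, as long as they stay positive. This leaves two cases:
\begin{itemize}
\item $c=c'$, where we may take $c=\frac12$ if $m=2$;
\item $c-c'\notin\ZZ$.
\end{itemize}

We use the following theorem of Wilcox \cite[Theorem 1.8]{Wi}; see also \cite{LS}. Put $p=n-km$ and $q=e^{2\pi ic}$. Let $\cH_q(S_p)$ be the Hecke algebra with quadratic relation $(T_i-1)(T_i+q)=0$. Then the quotient $\overline{\cO}{}^k$ of the modules of level $\geq k$ by those of level $>k$ is equivalent to the category of finite-dimensional $\CC S_k\otimes\cH_q(S_p)$-modules. For $m$-restricted $\mu\vdash p$ and for $\nu\vdash k$, the simple module $L_c(\mu+m\nu)$ corresponds to $V_\nu\boxtimes D(\mu)$, where $D(\mu)$ is the simple Hecke module labelled by $\mu$. It is one-dimensional for $\mu=(1^p)$, and also for $\mu$ as in \eqref{eq:list} \cite[Section 4.3]{S2}.

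For $c=1/m$, the equivalence is given by monodromy \cite[Proposition 1.2 and Section 5]{Wi}. Let $Y\subseteq\fh$ be the set of points with stabilizer $W_k=S_m^{\times k}$. The restriction of $M$ to $Y$, as a coherent sheaf, carries the flat connection
\begin{equation}\label{eq:conn}
\nabla_yv=yv-c\sum_{(ij)\notin W_k}\frac{\langle y,x_i-x_j\rangle}{x_i-x_j}\,((ij)-1)v,\qquad v\in M,\ y\in\fh^{W_k}.
\end{equation}
Up to translation, $Y/(S_k\times S_p)$ is a configuration space of $k$ points of one colour and $p$ of another. The monodromy factors through the homomorphism that records the permutation of the former points and the braid formed by the latter.

\subsection{Case $c=c'$}
Write $\cC=\cC_{c,c}$. Let $\cE\subseteq\cO_c$ consist of the modules whose composition factors all appear in \eqref{eq:list}. If $m=2$, we take $c=\frac12$ and also require that $\eu$ be diagonalizable. Then $\cC\subseteq\cE$, and we must prove equality.

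\begin{lemma}\label{lem:ss}
If $M\in\cE$ has level $\geq k$, then its image in $\overline{\cO}{}^k$ is semisimple.
\end{lemma}

\begin{proof}
As an $\cH_q(S_p)$-module, the image has all composition factors equal to a single one-dimensional module. It suffices to show that the $T_i$ act by scalars, and we may assume $p\geq2$. If $m\geq3$, the quadratic relation has distinct roots. Then each $T_i$ is diagonalizable and we are done.

Let $m=2$, so that $(T_i-1)^2=0$. The image of the braid group on $p$ strands is unipotent, hence nilpotent. Its abelianization is cyclic, so the image itself is cyclic. The $T_i$ are conjugate, so they all act by the same operator $T$. The full twist then acts by $T^{p(p-1)}=1+p(p-1)(T-1)$.

By \eqref{eq:conn}, covariant differentiation along the Euler vector field acts on sections coming from $M$ as
\[
\eu+c\sum_{(ij)\in W_k}(ij)+\text{const}.
\]
This operator is diagonalizable on $M$, since $\eu$ is diagonalizable and commutes with $S_n$. So the bundle on $Y$ is spanned by eigensections, and the monodromy along a circle $t\mapsto e^{2\pi it}x$ is diagonalizable. This circle acts as the full twist. Hence $T=1$.
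\end{proof}

\begin{proposition}\label{prop:conj}
We have $\cC=\cE$.
\end{proposition}

\begin{proof}
We verify the hypotheses of Lemma \ref{lem:glue}. Let $M\in\cE$ have least level $k$.

(a) The module $S=U/(U\cap V)$ has no nonzero submodule or quotient of level $>k$. The quotient functor to $\overline{\cO}{}^k$ is fully faithful on such modules. So $S$ is semisimple by Lemma \ref{lem:ss}, and therefore $S=\Phi(B)$ for some $B$. By Lemmas \ref{lem:idem} and \ref{lem:hom}, $U$ is a quotient of $\Phi(J_k\otimes_HB)$, and $M/V$ is a submodule of $\Phi(\Hom_H(J_k,B))$. Thus both lie in $\cC$.

(b) Let $P_0$ and $P_1=\Delta_c(\triv)$ be the projective covers of $L_0$ and $L_1$ in $\cO_c(S_m)$. Fix a surjection $P_0\to\Phi(\sD)$, and let $\tilde b\colon P_0\to P_1$ be its composition with $\Phi(b)$. The Cartan matrix of $\cO_c(S_m)$ is symmetric, so $\Hom(P_1,P_0)$ has dimension $[P_1:L_0]=1$. Let $\tilde a$ span it. Then $\tilde b\tilde a=0$, because $\End(P_1)=\CC$ and $\tilde b$ is not surjective.

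Let $P_I$ be the external product of copies of $P_1$ and $P_0$ that covers $L_I$. For $N\in\cO_c(S_n)$, put $N_I=\Hom(P_I,\Res N)$. The maps $\tilde a,\tilde b$ in the $j$-th factor induce maps
\[
\alpha_j\colon N_I\to N_{I\cup j},\qquad\beta_j\colon N_{I\cup j}\to N_I,\qquad\text{with }\alpha_j\beta_j=0.
\]
If $N=\Phi(B')$, the surjection $P_I\to\Phi(\sP_I)$ gives an injection $B'_I\to N_I$ that commutes with the $\beta_j$. It is bijective, since both spaces have dimension $[\Res N:L_I]$.

Now suppose that $M$ has no simple quotient of level $k$. By (a), $M/V=\Phi(B')$ for some $B'$. By Theorem \ref{thm:tensor}, the object $B'_\dagger\in\cA_\ell$ has no simple quotient of level $k$ either, so it satisfies \eqref{eq:onto}. Let $|I|=k$ and $j\notin I$. Then $\beta_j\colon(M/V)_{I\cup j}\to(M/V)_I$ is onto. Since $V_I=0$, the map $\beta_j\colon M_{I\cup j}\to M_I$ is onto as well. Hence
\[
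\alpha_jM_I=0\qquad\text{whenever $|I|=k$ and $j\notin I$.}
\]

All composition factors of $\Res M$ have the form $L_K$ with $|K|\geq k$, because those of $M$ lie in $\cC$. So $\Res U=\uJ_k\Res M$ is the sum of the images of all maps $P_I\to\Res M$ with $|I|=k$. Let $|K|>k$ and choose $j\in K\setminus I$. Every map $P_K\to P_I$ factors through the map $P_{I\cup j}\to P_I$ given by $\tilde a$. Its composition with any map $P_I\to\Res M$ is therefore zero. Since $P_K$ is projective, $L_K$ does not occur in $\Res U$. Thus $\Res(U\cap V)=0$, and so $U\cap V=0$.
\end{proof}

\subsection{Half-integer parameters}
The next proposition shows that the condition on $\eu$ cannot be dropped when $m=2$. It also shows that this condition is not sufficient for other groups.

\begin{proposition}\label{prop:half}
Let $c=c'=\frac12$. For $W=S_n$, the category $\cC_{c,c}$ is not closed under extensions in $\cO_c$. For $W$ of type $B_2$, it is not closed under extensions even in $\Oss$.
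\end{proposition}

\begin{proof}
Let $W$ be a Coxeter group, and let $t$ be a conjugation-invariant function on its reflections. The Hecke relation is $(T_s-1)^2=0$, so
\[
T_s\mapsto\begin{pmatrix}1&t(s)\\0&1\end{pmatrix}
\]
defines a Hecke module $E$. Choose $M\in\cO_c$, torsion-free over $\CC[\fh]$, with $\KZ(M)=E$ \cite{GGOR}. Then $M$ is an extension of two torsion-free modules whose images under $\KZ$ are the trivial module.

Any such module $N$ lies in $\cC_{c,c}$. Indeed, its socle $L$ is also the socle of $\Delta_c(\triv)$, so $L\in\cC_{c,c}$. The annihilator $J$ of $N/L$ contains a power of the discriminant. So $N$ embeds in $\Hom_{H_c}(J,L)$, which lies in $\cC_{c,c}$ by Lemma \ref{lem:hom}.

Up to a scalar, $\KZ$ sends the automorphism $\exp(-2\pi i\,\eu)$ to the action of the full twist; this is the computation in Lemma \ref{lem:ss} with $k=0$. On $E$ the full twist is unipotent, with off-diagonal entry $2\sum_st(s)$, the sum being over all reflections. As $M$ is torsion-free, $M\in\Oss$ if and only if $\sum_st(s)=0$.

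For $S_n$, take $t=1$. Then $M\notin\Oss$, so $M\notin\cC_{c,c}$. For $B_2$, let $t$ take the values $1$ and $-1$ on the two classes of reflections. Then $M\in\Oss$. But the Euler element is not diagonalizable on the restriction of $M$ to a parabolic subgroup of rank one, because $T_s^2$ is not diagonalizable on $E$. So $M\notin\cC_{c,c}$, by \eqref{eq:res} and (H4).
\end{proof}

\subsection{Two-parametric case}
It remains to treat $c=r/m>0$ with $c-c'\notin\ZZ$.

\begin{proposition}\label{prop:two}
If $c-c'\notin\ZZ$, then $\Ext^1_{\cO_c}(L,L')=0$ for all simple $L,L'\in\cC_{c,c'}$. Hence $\cC_{c,c'}$ is a semisimple Serre subcategory of $\cO_c$.
\end{proposition}

\begin{proof}
Restrict a module of $\cC_{c,c'}$ to a parabolic subgroup of the form $W'\times S_2$. By \eqref{eq:res} and (H4), the Euler element of the factor $S_2$ has eigenvalues in $\frac12-c'+\ZZ$. On the $H_c(S_2)$-modules $\Delta_c(\triv)$ and $\Delta_c(\sign)$, its eigenvalues lie in $\frac12-c+\ZZ$ and $\frac12+c+\ZZ$ respectively. If $m=2$, it follows that the restriction to $\uW$ vanishes, so $\cC_{c,c'}=0$. If $m\geq3$, we conclude:
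\begin{itemize}
\item[($*$)] every composition factor of the restriction to $W'\times S_2$ has last tensor factor $\Delta_c(\sign)$.
\end{itemize}
Assume $m\geq3$ from now on. Suppose that a simple object of $\cO_c(S_p)$ has full support and restricts to a sum of copies of $\Delta_c(\sign)$ on $S_2$. Then all $T_i$ act on its $\KZ$ image by the same scalar as on $\KZ(L_c(\sign))$, so the module is $L_c(\sign)$.

Together with $(*)$, this shows that all composition factors of $\Res L$ and $\Res L'$ are external products of copies of $L_1$ and $L_c(\sign)$. These two $\sH$-modules have no self-extensions. They have no extensions with each other either, because the radical of $P_1$ is $L_0\not\cong L_c(\sign)$ and $\cO_c(S_m)$ has a duality fixing the simples. So any extension of $L$ by $L'$ splits after restriction to $\uW$. If the levels differ, it splits by Lemma \ref{lem:level}(3).

Suppose that both levels equal $k$. Write $L=L_c(\mu+m\nu)$, with $\mu$ an $m$-restricted partition of $p=n-km$. Rouquier's equivalence with the $q$-Schur algebra \cite[Theorem 6.11]{R} and Steinberg's tensor product theorem \cite[3.2(5)]{Do} give
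\[
[L]=\big[\Ind_{S_{km}\times S_p}^{S_n}L_c(m\nu)\boxtimes L_c(\mu)\big].
\]
By the Mackey formula, $L_c(m\nu)\boxtimes L_c(\mu)$ occurs in the restriction of $L$ to $S_{km}\times S_p$. The module $L_c(\mu)$ has full support, so $(*)$ forces $\mu=(1^p)$. The same holds for $L'$. Since the $T_i$ are diagonalizable, the extension splits in $\overline{\cO}{}^k$, as in Lemma \ref{lem:ss}. It has no composition factor of level $>k$, so it splits in $\cO_c$.
\end{proof}

By the reductions of Section \ref{sub:red}, Propositions \ref{prop:conj}, \ref{prop:half} and \ref{prop:two} complete the proof of Theorem \ref{thm:image}. \qed

\end{document}
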